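# CONTOUR DIRECTIONS OF CONVEX SETS: FRIEDGUT'S JUNTA THEOREM IN GAUSSIAN SPACE

Claude

*Autonomous unpublished manuscript*

We determine how many linear combinations of a Gaussian vector are needed to decide, with error $\varepsilon$, whether the vector lies in a symmetric convex set. De, Nadimpalli and Servedio conjectured that $e^{O(I/\varepsilon)}$ suffice, where $I$ is the total influence of the set. We prove this for all sets whose Gaussian measure is bounded below. The exponent is optimal, and the combinations can be read off the contour matrix. For sets of arbitrarily small measure we obtain $e^{O(I/\varepsilon^3)}$, which has the conjectured dependence on $I$ but not on $\varepsilon$. We also prove in full a second conjecture of the same authors: a direction of small influence is nearly irrelevant, uniformly in the dimension.

**1. Introduction and background.** Let $X$ be a standard normal vector in $\mathbb R^n$, with law $\gamma$. Let $K=-K$ be a closed convex set with $\mu=\gamma(K)>0$, and regard $Y=1_K(X)$ as a binary response. Given a subspace $\mathcal S$, form $X'$ by redrawing the component of $X$ orthogonal to $\mathcal S$, and put
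$$V(\mathcal S)=\Pr\{1_K(X)\ne 1_K(X')\}=2E\operatorname{var}(Y\mid P_{\mathcal S}X).$$
Thus $V(\mathcal S)=0$ means that $\mathcal S$ is a dimension reduction subspace. We look for small subspaces with $V(\mathcal S)\le\varepsilon$. The set on which $E(Y\mid P_{\mathcal S}X)\ge1/2$ is a symmetric cylinder over $\mathcal S$, convex by Prékopa's theorem, and it differs from $K$ by measure at most $V(\mathcal S)$. No cylinder over $\mathcal S$ differs from $K$ by less than $V(\mathcal S)/2$.

Contour regression, due to Li, Zha and Chiaromonte [10], finds a dimension reduction subspace through its complement, the directions along which the response stays constant. It extracts these from the second moments of $\tilde X-X$, for independent observations with similar responses. Using pairs that both fall in $K$, we arrive at the *contour matrix*
$$\Gamma=\mu\Big\{\mathrm{Id}-\tfrac12E[(\tilde X-X)(\tilde X-X)^T\mid Y=\tilde Y=1]\Big\}=E[Y(\mathrm{Id}-XX^T)].$$
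Up to a factor $\sqrt2$, the numbers $v^T\Gamma v$ and $I=\operatorname{tr}\Gamma$ are the *convex influence* of a unit vector $v$ and the *total influence* of $K$, studied by De, Nadimpalli and Servedio [6]. They made two conjectures.

(A) The set $K$ is within $\varepsilon$ of a symmetric convex set depending on $e^{O(I/\varepsilon)}$ directions.

(B) If $v^T\Gamma v\le\lambda$, then $K$ is within $\tau(\lambda)$ of a symmetric convex set invariant along $v$, where $\tau$ does not depend on $n$ and tends to $0$ with $\lambda$.

Conjecture (A) is the analogue of Friedgut's theorem [8] for Boolean functions. Both conjectures ask for a quantitative form of the exhaustiveness of contour regression.

Several results point in this direction. Vempala [14] used the same matrix to learn convex sets that depend exactly on a low-dimensional subspace. A consequence of (A), concerning averages over a few directions, is proved in [6]. De, Nadimpalli, O'Donnell and Servedio [5] approximated every norm by one depending on a number of directions doubly exponential in the inverse accuracy, and Nadimpalli [11] reduced this to a single exponential. Applied to the norm of $K$ at accuracy $\varepsilon/I$, these methods give exponents at least quadratic in $I$. Friedgut's own argument treats one coordinate at a time. It is not available here, because the relevant direction can rotate continuously as $X$ moves.

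In this paper we prove (B), and we prove that the leading $\exp\{CI/(\varepsilon\mu^2)\}$ eigenvectors of $\Gamma$ span a subspace with $V\le\varepsilon$. This gives (A) whenever $\mu$ is bounded below. We have not removed the factor $\mu^{-2}$ for small sets. One step of the proof resembles the pairwise viewpoint of [10]. We compare the response at two points that differ by a candidate contour direction, and use the fact that the comparison changes sign when the points are exchanged. The main new tool is a theorem that turns dimension reduction on small windows into dimension reduction on the whole space.

Section 2 treats the contour matrix and proves (B). Section 3 contains the local-to-global theorem, and Section 4 describes convex sets on small windows. Section 5 proves the main result and its optimality, and Section 6 concludes. Two technical lemmas are proved in the Appendix.

## 2. The contour matrix.

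2.1. *Basic concepts.* The letters $c,C$ and the symbol $\lesssim$ refer to absolute constants. The letters $\xi,\xi_i,\zeta,G$ denote independent standard normal variables or vectors, and $\varphi,\Phi$ are the normal density and distribution function. We write $\|\cdot\|$ for $L^2$ and Hilbert–Schmidt norms, and $\|\cdot\|_*$ for the nuclear norm. Let $E^{\mathcal V}$ be conditional expectation given the projection on $\mathcal V$, and set
$$J_R(f)=\min_{\dim\mathcal V\le R}\|f-E^{\mathcal V}f\|,\qquad f\in L^2(\gamma).$$
We use the Gaussian Poincaré, logarithmic Sobolev and isoperimetric inequalities freely; see [9].

Let $\sigma$ be the Gaussian surface area of $K$, and let $h_K$ be its support function. With $\nu$ the outer unit normal,
$$I=\frac{d}{da}\gamma(aK)\Big|_{a=1}=\int_{\partial K}h_K(\nu)\,d\sigma .$$
Integration along outer normal rays gives Nazarov's inequality $\int(1+h_K(\nu))^{-1}d\sigma\le1$ [12], so $\sigma^2\le I+\sigma$. Moreover $2\Phi(h_K(\nu))-1\ge\mu$, so $h_K(\nu)\ge\max\{\mu,\Phi^{-1}(\mu)\}$. Together with $\sigma\ge\varphi(\Phi^{-1}(\mu))$, this yields
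$$\sigma^2\le 2I/\mu,\qquad\text{and}\qquad I/\mu^2\gtrsim\varepsilon\log(1/\varepsilon)\quad\text{if }\varepsilon\le\min(\mu,1-\mu).\tag{1}$$

2.2. *A single contour direction.* To make $K$ invariant along $v$, we keep the lines parallel to $v$ on which a fixed pair of points both lie in $K$.

THEOREM 2.1. *Let $v$ be a unit vector with $v^T\Gamma v\le\lambda$, where $0<\lambda\le1/2$. The symmetric convex cylinder*
$$K'=\{y+sv:\ y\perp v,\ y\pm v\in K,\ s\in\mathbb R\}$$
*satisfies $\gamma(K\triangle K')\lesssim1/\sqrt{\log(1/\lambda)}$.*

PROOF. Let $K_s=\{y\perp v:y+sv\in K\}$ and $m(s)=\gamma(K_s)$. The function $m$ is even and log-concave, so it decreases on $[0,\infty)$. Integration by parts gives
$$v^T\Gamma v=\int_0^\infty2s\varphi(s)\,(-dm(s)).$$
In particular $\Gamma$ is nonnegative definite. We have $2\Phi(s)-1\le2s\varphi(s)e^{T^2/2}$ for $0\le s\le T$, and $\Phi(-s)\le s\varphi(s)$ for $s\ge1$. Since $\mu=Em(G)$, it follows that
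$$m(T)\ge\mu-e^{T^2/2}\lambda,\qquad m(1)\le\mu+\lambda.$$

Put $m_a(s)=\gamma(K_{s-a}\cap K_{s+a})$. This function is also even and log-concave, hence largest at $0$. Every line meets $K$ in an interval, so $\int(m-m_a)\,ds\le2a$. Averaging over $[-T,T]$ gives $m_a(0)\ge m(T)-a/T$. Consequently
$$\gamma(K\cap K')\ge E\,m_{\max(1,|G|)}(0)\ge m(T)-2/T,\qquad\gamma(K')\le m(1).$$
With $T^2=\log(1/\lambda)$ we obtain $\gamma(K\triangle K')\le\lambda+2\sqrt\lambda+4/T$. □

2.3. *Comparison with an arbitrary subspace.* The next lemma shows that the contour matrix finds a good subspace whenever one of moderate dimension exists. Its first step is the approximate integration by parts of Courtade and Fathi [4].

LEMMA 2.1. *Suppose that $v^T\Gamma v\le\lambda$ for all unit vectors $v\perp\mathcal S$. Then, for every subspace $\mathcal S'$ and every $t>0$,*
$$V(\mathcal S)\lesssim V(\mathcal S')+\sigma\sqrt t+\lambda\dim(\mathcal S')/t.$$

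PROOF. By the Brascamp–Lieb inequality [2], the quadratic form
$$\mathcal E(f)=E(|\nabla f|^2\mid Y=1)-\operatorname{var}(f\mid Y=1)$$
is nonnegative. Its value at $v^Tx$ is $v^T\Gamma v/\mu$. For unit $v\perp\mathcal S$, the Cauchy–Schwarz inequality for $\mathcal E$ therefore gives
$$|E[Y(\partial_vf-v^TXf)]|\le\sqrt\lambda\,\|\nabla f\|.$$
Let $T_t$ be the Ornstein–Uhlenbeck semigroup. Since $\|\nabla T_tf\|\le t^{-1/2}\|f\|$, duality yields $\|\partial_vT_tY\|^2\le\lambda/t$.

The space $\mathcal S+\mathcal S'$ adds at most $\dim\mathcal S'$ orthogonal directions to $\mathcal S$. The Poincaré inequality in those directions shows that
$$\|E^{\mathcal S+\mathcal S'}T_tY-E^{\mathcal S}T_tY\|^2\le\lambda\dim(\mathcal S')/t.$$
Next, $\|T_tY-E^{\mathcal S+\mathcal S'}T_tY\|^2\le V(\mathcal S')$, because $T_t$ is a contraction commuting with conditional expectations of this kind. Finally, $\|Y-T_tY\|^2\le E[Y(Y-T_{2t}Y)]\lesssim\sigma\sqrt t$ by Ledoux's inequality [9]. The triangle inequality completes the proof. □

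## 3. From local to global dimension reduction.

3.1. *Setting.* Convexity plays no role in this section. We rescale so that a window has variance of order one and the whole distribution has variance $M\ge8$. Let $Z\sim N(0,(M-2)\mathrm{Id})$ and $W=Z+\xi_1+\xi_2$. For a bounded measurable $h$, put $g(x)=Eh(x+\zeta)$.

ASSUMPTION 3.1. We have $Eh(W+\zeta)^2\le1$ and, for every $0<\theta<1/2$,
$$E\,J_R\big(h(Z+\sqrt3\,\cdot)\big)^2\le\theta^2,\qquad R=\exp\{C_0\log^2(1/\theta)\}.$$

The relevant subspace may change from window to window. We will show that only $e^{O(M)}$ directions matter overall. The idea is to bound the entropy of the gradient by $M$ local entropies, each of constant size. This is a matrix version of the martingale entropy method of Falik and Samorodnitsky [7].

The obstacle is that a vector of functions can have high rank even when each of its linear combinations depends on few directions. The vector $\xi_1$ is an example. The following lemma, proved in the Appendix, says that this cannot happen in two independent increments simultaneously.

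For a polynomial $p$ in $\omega=(\xi_1+\xi_2)/\sqrt2$, let $[p]$ be the Schatten $3/2$-norm of the operator $v\mapsto\partial_vp\in L^2(\gamma)$. Given $\mathcal V$, write $E_i$ for $E^{\mathcal V}$ acting on $\xi_i$.

LEMMA 3.1. *Let $\tilde u$ be a vector-valued polynomial in $\omega$ of degree at most $j\ge1$. Put $p=G^T\tilde u$ and $\beta^2=E(\|p\|^2+[p]^2)$. For $0<\kappa<1/2$ there exist a subspace $\mathcal V$ of dimension at most $\kappa^{-Cj}$ and a function $\psi\ge0$ of $P_{\mathcal V}\xi_2$ such that*
$$\|(1-E_1)(1-E_2)\tilde u\|^2+E\big(\|\tilde u(\cdot,\xi_2)\|-\psi\big)^2\lesssim\kappa\beta^2 .$$

3.2. *The global bound.* In this subsection constants may depend on $C_0$.

THEOREM 3.1. *Suppose that Assumption 3.1 holds. Let $Q$ be an orthogonal projection and $A\ge1$. If $E(\partial_vg(W))^2\le e^{-AM}$ for every unit vector $v$ in the range of $Q$, then*
$$E\operatorname{var}\{g(W)\mid(\mathrm{Id}-Q)W\}\lesssim1/A.$$

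PROOF. (i) *Reduction to singular values.* Write $QZ=B_{M-2}$ for a Brownian motion $B$ in the range of $Q$. For $M/2\le t\le M$, set
$$Z_t=(\mathrm{Id}-Q)Z+B_{t-2},\qquad W_t=Z_t+\xi_1+\xi_2,\qquad u=u_t(W_t)=E[Q\nabla g(W)\mid W_t].$$
Let $\mathbb E$ denote expectation followed by integration over $t\in[M/2,M]$. The vector $u$ is the Itô integrand of $E[g(W)\mid W_t]$. The Itô isometry, applied to $g$ and to $\nabla g$, gives
$$\mathbb E|u|^2\le1,\qquad\mathbb E\|\nabla u\|^2\le E|\nabla g(W)|^2\le1 .$$
A Hermite component of degree $d\ge1$ in $QW$ contributes the fraction $1-2^{-d}$ of its variance to $\mathbb E|u|^2$. It therefore suffices to prove $\mathbb E|u|^2\lesssim1/A$.

We identify a vector-valued function $f(\xi_1)$ with the operator $\phi\mapsto E[\phi(\xi_1)f(\xi_1)]$. Let $U$ be the operator obtained from $u$ by fixing $t,Z_t,\xi_2$. Denote its singular values by $s_1\ge s_2\ge\cdots$, and put
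$$T(N)=\mathbb E\sum_{l>N}s_l^2 .$$

For a nonnegative definite random matrix $\rho$, define
$$\operatorname{Ent}\rho=E\operatorname{tr}(\rho\log\rho)-\operatorname{tr}(E\rho\log E\rho).$$
Chen and Tropp [3] proved that, when $\rho$ is a function of independent variables, $\operatorname{Ent}\rho$ is at most the sum of its expected entropies in the individual variables. Now $W_t$ is a sum of $\lceil M\rceil$ independent normal vectors with covariance at most $\mathrm{Id}$. Enlarging one of them to have covariance $\mathrm{Id}$ increases its expected entropy, by Jensen's inequality. Hence
$$\operatorname{Ent}(uu^T)\le\lceil M\rceil\,E\operatorname{Ent}_{\xi_1}(uu^T).$$
The logarithmic Sobolev inequality and $\sum(2l^2)^{-1}\le1$ give
$$\operatorname{Ent}_{\xi_1}(uu^T)=\operatorname{Ent}_{\xi_1}|u|^2+\sum_ls_l^2\log\frac{\|U\|^2}{s_l^2}\le2E_{\xi_1}\|\nabla u\|^2+\sum_ls_l^2\log(2l^2).$$
On the other hand, all eigenvalues of $Euu^T$ are at most $e^{-AM}$, so $\operatorname{Ent}(uu^T)\ge AM\,E|u|^2-1$. Integrating over $t$, we find
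$$A\,\mathbb E|u|^2\lesssim1+\sum_{\ell\ge1}T(e^\ell).\tag{2}$$
It remains to bound the sum by a constant.

(ii) *Very large ranks.* Fix $\theta$. Given $Z$, let $\tilde h$ be the approximation provided by Assumption 3.1. We have $\nabla g(W)=E_\zeta[\zeta h(W+\zeta)]$. Replacing $h$ by $\tilde h$ changes this vector by at most $\theta$ in $L^2$, and confines it to a subspace of dimension at most $R$ determined by $Z$. Applying $Q$ and taking conditional expectations, we obtain
$$U=U'+U'',\qquad E\|U'\|_*^2\le R,\qquad E\|U''\|^2\le\theta^2.$$
Thus $T(N)\lesssim M(R/N+\theta^2)$. A suitable choice of $\theta$ gives
$$T(e^\ell)\lesssim Me^{-c\sqrt\ell}.\tag{3}$$

(iii) *Two increments.* Let $j=\lceil5\log(1/\theta)\rceil$, and let $p_Z$ be the Hermite truncation of $E_\zeta\tilde h$ to degree $j$ in $\omega$. Averaging over $\zeta$ multiplies degree $d$ by $(2/3)^{d/2}$. Since $p_Z$ depends on at most $R$ directions,
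$$E(g(W)-p_Z)^2\le4\theta^2,\qquad E[p_Z]^2\le jR^{1/3}.$$
As $B$ is revealed, the conditional expectations of $p_Z$ form a martingale in a finite-dimensional space of polynomials. Its Itô integrand $\tilde u$ satisfies $\mathbb E|u-\tilde u|^2\le4\theta^2$.

The inequality of Ball, Carlen and Lieb [1] for the Schatten $3/2$-norm gives
$$\tfrac12([p+q]^2+[p-q]^2)\ge[p]^2+\tfrac12[q]^2.$$
So $s\mapsto[p+sq]^2-s^2[q]^2/2$ is convex, and $E[p+q]^2\ge[p]^2+E[q]^2/2$ whenever $p$ is fixed and $Eq=0$. Summing over martingale increments, we get
$$\mathbb E\,E_G[G^T\tilde u]^2\le2E[p_Z]^2\le2jR^{1/3}.$$
The first inequality is immediate for step integrands, and extends to all integrands by continuity in $L^2$.

Apply Lemma 3.1 to $\tilde u$, conditionally on the past, with $\kappa=\theta^2/(jR^{1/3})$. We obtain $\mathcal V$ and $\psi$ with $\log\dim\mathcal V\lesssim\log^3(1/\theta)$ and
$$\mathbb E|(1-E_1)(1-E_2)\tilde u|^2+\mathbb E(\|U\|-\psi)^2\lesssim\theta^2.$$
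Hence
$$u=\alpha+E_1\tilde u+e,\qquad\alpha=(1-E_1)E_2\tilde u,\qquad\mathbb E|e|^2\lesssim\theta^2.\tag{4}$$
For fixed $\xi_2$, the operator $E_1\tilde u$ has rank at most $N_0=(1+\max\dim\mathcal V)^j$. Put $\tau=\theta^2/\sqrt{N_0}$, so that $\log(1/\tau)\lesssim\log^4(1/\theta)$.

(iv) *Exchanging the increments.* Let $\Psi(U,a)$ be $U$ with its singular values capped at $a$. This is the Hilbert–Schmidt projection onto the operator-norm ball of radius $a$. It is therefore 1-Lipschitz in $U$, and
$$\|\Psi(U,a)-\Psi(U',a)\|^2\le\langle\Psi(U,a)-\Psi(U',a),U-U'\rangle\le2a\|U-U'\|_*.\tag{5}$$
Comparing singular values also gives $\|\Psi(U,a)-\Psi(U,a')\|\le|a-a'|\,\|U\|/a$.

Regard
$$v_1=\Psi(U,\tau\|U\|),\qquad w_1=\Psi(\alpha(\cdot,\xi_2),\tau\psi)$$
as vector-valued functions of $\xi_1$. To pass from $v_1$ to $w_1$, change the cap, remove $e$ in (4), and then remove $E_1\tilde u$ using (5). This gives
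$$\mathbb E|v_1-w_1|^2\lesssim\theta^2+\tau\sqrt{N_0}\lesssim\theta^2.$$
Define $v_2,w_2$ by exchanging $\xi_1$ and $\xi_2$. The function $w_1$ is $\alpha$ multiplied by a matrix that does not depend on $\xi_1$. So $E_1w_1=0$. Also, $w_1$ depends on $\xi_2$ only through $P_{\mathcal V}\xi_2$, which means that $E_1w_2=w_2$. Thus $\mathbb Ew_1^Tw_2=0$, and $|\mathbb Ev_1^Tv_2|\lesssim\theta$.

For each $t$, the vector $v_1$ is a fixed function of $(\xi_1,W_t-\xi_1)$. We can write $W_t$ as $\xi_1+\cdots+\xi_k$ plus an independent normal vector, with $k=\lfloor M/2\rfloor$, and define $v_1,\ldots,v_k$ accordingly. By exchangeability,
$$\mathbb Eu^Tv_1=\mathbb E\Big[u^T\frac1k\sum_iv_i\Big]\le\big(1/k+|\mathbb Ev_1^Tv_2|\big)^{1/2}\lesssim M^{-1/2}+\sqrt\theta.$$
The left side equals $\mathbb E\sum_ls_l\min(s_l,\tau\|U\|)$. It is at least $T(\tau^{-2})$, because $s_l\le\|U\|/\sqrt l$. Therefore
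$$T(e^\ell)\lesssim M^{-1/2}+\exp(-c\ell^{1/4}).\tag{6}$$
Using (6) for $\ell\le C\log^2M$ and (3) for larger $\ell$, we see that the sum in (2) is bounded. □

## 4. Convex sets on small windows.

4.1. *Smoothed indicators.* After smoothing, a convex set depends essentially on a bounded number of directions, unless its measure is very sensitive to dilation. The precise statement is proved in the Appendix.

LEMMA 4.1. *Let $D$ be closed and convex, not necessarily symmetric. Put $p=1-\gamma(D)$ and $q(x)=\Pr\{(x+\zeta)/\sqrt2\notin D\}$. For $0<\theta\le1/2$ and $R=\exp\{C\log^2(1/\theta)\}$,*
$$J_R(q)^2\le2\{\gamma((1+\theta^2)D)-\gamma(D)\}+C\theta\sqrt p .$$

4.2. *Removing a halfspace.* A flat piece of boundary needs only one direction. To get the right power of $\varepsilon$, we apply Lemma 4.1 only to the gap between the set and a supporting halfspace.

Let $K\ne\mathbb R^n$. Fix $s_0\ge3$, put $b=10s_0$, and take $r\ge2b$ so large that
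$$\eta=\frac{b^2I}{r^2\mu^2}\le\mu.$$
Let $Z_0\sim N(0,(r^2-b^2)\mathrm{Id})$. Choose a unit vector $\nu$ minimizing $rh_K(\nu)-\nu^TZ_0$, and call the minimum $d$. Define
$$H=\{x:\nu^Tx\le rh_K(\nu)\},\qquad\delta=\Pr\{Z_0+b\xi\in H\setminus rK\mid Z_0\}.$$
The constants below do not depend on $s_0$.

LEMMA 4.2. (a) *We have $E\delta\lesssim\eta$. Also $\gamma(a_0K)-\mu\lesssim\eta$, where $a_0=r/\sqrt{r^2-b^2}$.*

(b) *For $s\in[s_0,2s_0]$, $\Pr\{Z_0+\sqrt2s\xi\in H\setminus rK\mid Z_0\}\lesssim\delta$.*

(c) *There is an $s\in[s_0,2s_0]$ such that $F(x)=\Pr(x+s\zeta\in rK)$ satisfies, for all $0<\theta<1/2$,*
$$E\,J_R(F(Z_0+s\,\cdot))\lesssim\theta\eta,\qquad R=\exp\{C\log^2(1/\theta)\}.$$

PROOF. (a) By Prékopa's theorem,
$$m(a,t)=\gamma\{x:v^Tx\le ah_K(v)+t\text{ for all unit }v\}$$
is log-concave in $(a,t)$. Its partial derivatives at $(1,0)$ are $I$ and $\sigma$. Hence $m(a,t)\le\mu\exp\{((a-1)I+t\sigma)/\mu\}$. It follows that
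$$\mu+E\delta=E\Phi(d/b)=E\,m(a_0,a_0bG/r)\le\mu\exp\Big\{\frac{(a_0-1)I}{\mu}+\frac{a_0^2b^2\sigma^2}{2r^2\mu^2}\Big\}.$$
By (1) the exponent is at most $C\eta/\mu\le C$. This proves the first assertion. The second follows from the bound on $m(a_0,0)$.

(b) Let $D_z=\{w\perp\nu:Z_0+z\nu+w\in rK\}$, and let $p_z(t)=\Pr(t\xi\notin D_z)$ with $\xi$ standard normal in $\nu^\perp$. If $\varphi_b$ is the $N(0,b^2)$ density, then
$$\delta=\int_{-\infty}^d\varphi_b(z)p_z(b)\,dz.$$
We claim that
$$p_z(t)\lesssim p_z(b)^4,\qquad t\le b/3.\tag{7}$$
We may assume $p_z(b)=\Phi(-x)$ with $x\ge1$. By separation, $D_z/b$ contains the centered ball of radius $x$. So $D_z/t$ contains the $2x$-neighborhood of $D_z/b$, and isoperimetry gives $p_z(t)\le\Phi(-3x)$. This proves (7). Part (b) follows, since $\varphi_{\sqrt2s}\lesssim\varphi_b$.

(c) Write $\xi=\xi_\nu\nu+\xi_\perp$. Then
$$F(Z_0+s\xi)=\Phi(d/s-\xi_\nu)-\int_{-\infty}^df_z(\xi)\,dz,\qquad f_z(\xi)=\varphi_s(z-s\xi_\nu)q_z(\xi_\perp),$$
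where $q_z$ is the function of Lemma 4.1 for $D_z/(\sqrt2s)$. The first factor of $f_z$ has $L^2$ norm $\lesssim\varphi_b(z)$, and $\|q_z\|\lesssim p_z(b)$ by (7). Thus $\int\|f_z\|dz\lesssim\delta$.

We use Maurey's sampling argument [13]. Draw $k=\lceil1/\theta\rceil$ values of $z$ with density proportional to $\|f_z\|$. The resulting unbiased estimate of $\int f_z\,dz$ has expected error $\lesssim\delta\sqrt\theta$. Replacing each sampled $q_z$ by its low-dimensional approximation gives
$$J_{kR+1}(F(Z_0+s\,\cdot))\lesssim\delta\sqrt\theta+\int_{-\infty}^d\varphi_b(z)J_R(q_z)\,dz .$$
The dilation term in Lemma 4.1 equals $p_z(\sqrt2s)-p_z(\sqrt2s/(1+\theta^2))$. It telescopes when integrated against $ds/s$. By (7),
$$\int_{s_0}^{2s_0}J_R(q_z)^2\,\frac{ds}s\lesssim\theta\,p_z(b)^2.$$
Together with (a), this yields
$$\int_{s_0}^{2s_0}E\,J_{kR+1}(F(Z_0+s\,\cdot))\,\frac{ds}s\lesssim\eta\sqrt\theta.$$
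Multiply by $\theta^{-1/4}$ and sum over $\theta=2^{-1},2^{-2},\ldots$. Some $s$ then has error $\lesssim\eta\theta^{1/4}$ for all these $\theta$ at once. Renaming $\theta^{1/4}$ proves (c). □

## 5. Exhaustiveness of the leading directions.

5.1. *The main theorem.* We apply Theorem 3.1 to a signed square root of the difference between two smoothed responses. The sign makes its conditional mean vanish. The square root makes its second moment comparable to $V$, even when the responses differ only on a thin sliver.

THEOREM 5.1. *Let $0<\varepsilon<1/2$ and $L=CI/(\varepsilon\mu^2)$, with $C$ a sufficiently large absolute constant. Let $\mathcal S$ be spanned by the eigenvectors of $\Gamma$ with eigenvalues greater than $e^{-L}$. Then*
$$\dim\mathcal S\le e^{2L},\qquad V(\mathcal S)\le\varepsilon.$$
*In particular, $K$ is within $\varepsilon$ of a symmetric convex set that depends only on $P_{\mathcal S}x$.*

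PROOF. The dimension is at most $Ie^L\le e^{2L}$. Since $V\le2\mu(1-\mu)$, we may assume $\min(\mu,1-\mu)\ge\varepsilon/2$. Then $\Lambda=I/(\varepsilon\mu^2)\gtrsim\log(1/\varepsilon)$ by (1).

We will choose large absolute constants $s_0,A$, and then a small one, $c_1$. In Section 4.2 take $r^2=b^2\Lambda/c_1$, so that $\eta=c_1\varepsilon$. Let $s$ and $F$ be as in Lemma 4.2(c). Let $\mathcal S'$ be spanned by the leading
$$N=\lceil81e^{2Ar^2}/\eta^2\rceil$$
eigenvectors of $E[\nabla F\nabla F^T(Z_0+s\xi)]$, or by all of them if $N\ge n$. We first show that $V=V(\mathcal S')\lesssim\eta$.

(i) *The pair space.* Work on $\mathcal S'\oplus\mathcal S'^\perp\oplus\mathcal S'^\perp$, with the maps $\pi_1(x,y,y')=x+y$ and $\pi_2(x,y,y')=x+y'$. From now on $Z_0,\xi,\zeta$ take values in this space. Let $K_i,F_i,H_i,\delta_i$ be the pullbacks of $rK,F,H,\delta$ under $\pi_i$. Then $V=\Pr(Z_0+b\xi\in K_1\triangle K_2)$. By Lemma 4.2(a),
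$$\Pr(Z_0+s\xi+s\zeta\in K_1\triangle K_2)=V+O(\eta).\tag{8}$$
Put $\Delta=F_1-F_2$, and define $\Delta^H$ in the same way with $H_i$ in place of $K_i$. Evaluating both at $Z_0+s\xi$, Lemma 4.2 gives
$$E|\Delta-\Delta^H|\lesssim\eta.\tag{9}$$

(ii) *Smoothing preserves the disagreement.* We claim that
$$V\lesssim E|\Delta|+\eta,\qquad E|\Delta|\lesssim V+\eta.\tag{10}$$
The second inequality follows from (8). For the first, fix $Z_0$. Let $a_i$ be the signed distance from $Z_0+s\xi+s\zeta$ to $\partial H_i$, positive inside $H_i$. Almost surely
$$1_{H_1}-1_{H_2}=\operatorname{sgn}(a_1-a_2)\,1_D,\qquad D=\{|a_1-a_2|>|a_1+a_2|\}.$$
If the normals coincide, the sign is constant and $E_\xi|\Delta^H|=\Pr(D)$.

Otherwise, scale $a_1-a_2$ to unit variance. It becomes $o=c_0+e^T(\xi+\zeta)/\sqrt2$, for a number $c_0$ and a unit vector $e$. Given $\xi+\zeta$, the variable $\operatorname{sgn}(c_0+\sqrt2e^T\xi)$ has mean $2\Phi(o)-1$. Using it as a test function gives
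$$E_\xi|\Delta^H|\ge E[(2\Phi(|o|)-1)1_D]\ge\tfrac12\Pr(D).$$
Here we used that $a_1+a_2$ is independent of $o$, that both factors increase with $|o|$, and that $E[2\Phi(|o|)-1]\ge1/2$. Now (8) and (9) prove (10).

(iii) *A little more smoothing is harmless.* Let $\chi(t)=\operatorname{sgn}(t)\sqrt{|t|}$, so that
$$|\chi(t)-\chi(t')|^2\le2|t-t'|.\tag{11}$$
Put $h=\chi(\Delta)$, $g(x)=Eh(x+\zeta)$ and $W=Z_0+\sqrt{s^2-1}\,\xi$. The coordinates of $W$ have variance $M\in[8,r^2]$.

Let $\zeta'$ be an independent copy of $\zeta$. By (11), (9) and the $L^1$ Poincaré inequality,
$$E|\Delta|-Eg(W)^2\le E|\Delta(W+\zeta)-\Delta(W+\zeta')|\lesssim\eta+E|\nabla\Delta^H(Z_0+s\xi)|.$$
Given $Z_0$, the halfspaces depend only on a projection $P$ of rank at most two. Differentiating the Gaussian kernel, we obtain
$$E_\xi|\nabla\Delta^H|\lesssim s^{-1}E_\xi\big[(1+|P\xi|)1_{H_1\triangle H_2}(Z_0+\sqrt2s\xi)\big]\lesssim s^{-1}\Pr(Z_0+b\xi\in H_1\triangle H_2\mid Z_0).$$
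The last step compares normal densities in at most two dimensions. The last probability has mean at most $V+2E\delta$. Taking $s_0$ large and using (10), we conclude that
$$V\lesssim Eg(W)^2+\eta.\tag{12}$$

(iv) *Application of Theorem 3.1.* Let $w^2=C(V+\eta)$. By (11) and Lemma 4.2(c),
$$E\,J_{2R}(h(Z_0+s\,\cdot))^2\lesssim\theta\eta.$$
The same bound holds for the window of variance 3 centered at $Z=Z_0+\sqrt{s^2-3}\,\xi$, since the subspace chosen at $Z_0$ remains available. Thus $h/w$ satisfies Assumption 3.1 with an absolute $C_0$.

Let $Q$ be the projection onto $\mathcal S'^\perp\oplus\mathcal S'^\perp$, and let $v$ be a unit vector in its range. Because $|\nabla F|\le1$, the definition of $\mathcal S'$ gives $\|\partial_v\Delta\|\le2/\sqrt N$. Making $\chi$ linear on $[-t,t]$ changes it by at most $\sqrt t$ and gives it Lipschitz constant $t^{-1/2}$. Hence
$$\|\partial_vg\|\le\sqrt t+2/\sqrt{tN}.$$
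With $t=N^{-1/2}$ we get $\|\partial_vg\|^2\le9/\sqrt N\le e^{-AM}w^2$.

Exchanging $y$ and $y'$ changes the sign of $g$, so $E[g(W)\mid(\mathrm{Id}-Q)W]=0$. Theorem 3.1 now yields
$$Eg(W)^2\lesssim(V+\eta)/A.$$
For large $A$, this and (12) give $V(\mathcal S')\lesssim\eta$.

Finally, apply Lemma 2.1 with $\lambda=e^{-L}$ and $t=\eta^2/(1+\sigma^2)$:
$$V(\mathcal S)\lesssim\eta+e^{-L}N(1+\sigma^2)/\eta^2.$$
By (1), $N(1+\sigma^2)/\eta^3=e^{O(\Lambda)}$. Choosing $c_1$ small and then the constant in $L$ large makes $V(\mathcal S)\le\varepsilon$. □

A set with $\mu\le\varepsilon$ is within $\varepsilon$ of a hyperplane. Theorem 5.1 therefore shows that $e^{O(I/\varepsilon^3)}$ directions suffice for every symmetric convex set.

5.2. *Optimality.* The next example shows that the exponent $I/\varepsilon$ cannot be improved, whichever directions are used.

EXAMPLE 5.1. Let $m_n$ be the median of $\|y\|_\infty$ for a standard normal $y\in\mathbb R^n$. For $1\le a\le\log n$, take
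$$K=\{(z,y)\in\mathbb R\times\mathbb R^n:\ |z|+a\|y\|_\infty/m_n\le1+a\}.$$
Then $\mu\ge1/3$. The density of $|z|$ is less than one, so $I\le2a$.

The variable $(\|y\|_\infty/m_n-1)\log n$ converges to a Gumbel law. Hence $E(Y\mid z)$ stays away from $0$ and $1$ when $\big||z|-1\big|\le a/\log n$. For the $z$-axis $\mathcal S$, this gives $V(\mathcal S)\gtrsim a/\log n$.

By symmetry, $v^T\Gamma v\le2a/n$ for unit $v\perp\mathcal S$. Lemma 2.1 with $t=n^{-1/4}$ now gives $V(\mathcal S')\gtrsim a/\log n$ whenever $\dim\mathcal S'\le\sqrt n$ and $n$ is large. So accuracy $\varepsilon=ca/\log n$ requires more than $\sqrt n\ge e^{c'I/\varepsilon}$ directions.

**6. Conclusions.** For symmetric convex sets under the Gaussian measure, contour regression is exhaustive in a quantitative sense that does not depend on the dimension. A single direction of small influence can always be discarded. When the measure of the set is bounded below, all but $e^{O(I/\varepsilon)}$ directions can be discarded together, and this exponent is sharp.

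Two questions remain. The first is to remove $\mu^{-2}$ from Theorem 5.1, which would give (A) uniformly over small sets. This factor comes from Lemma 4.2(a), where a single halfspace stands in for the set on each window. The second is to find the best rate in Theorem 2.1.

## APPENDIX

PROOF OF LEMMA 3.1. Put $k=\lceil\kappa^{-6}\rceil$. Let $\mathcal V(p)$ be spanned by the $k$ leading singular directions of $v\mapsto\partial_vp$, chosen so that $\mathcal V(-p)=\mathcal V(p)$. Put $p^\circ=E^{\mathcal V(p)}p$. By the Poincaré inequality, $\|p-p^\circ\|^2$ is at most the sum of the remaining squared singular values. Therefore
$$\|p-p^\circ\|^2\le k^{-1/3}[p]^2\le\kappa^2[p]^2.\tag{13}$$
We view functions of $(\xi_1,\xi_2)$ as kernels of operators on $L^2(\gamma)$. Then $p^\circ$ has rank at most $k_1=(k+1)^j$.

Take $m=\lceil k_1^2\kappa^{-4}\rceil$ independent copies $p_i$ of $p$. Let $\mathcal V_i=\sum_{l<i}\mathcal V(p_l)$, and define
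$$z_i=(1-E_1^{\mathcal V_i})(1-E_2^{\mathcal V_i})p_i^\circ,\qquad z=m^{-1/2}\sum_iz_i.$$
The operator $z_i$ is supported on the range of $E^{\mathcal V_{i+1}}-E^{\mathcal V_i}$, and these ranges are mutually orthogonal. Since $E\|p\|^4\le3\beta^4$,
$$E\|z\|^2\le\beta^2,\qquad E\|z\|_{\rm op}^2\le m^{-1}E\max_i\|p_i\|^2\lesssim\beta^2/\sqrt m.$$

Changing the sign of $p_l$ leaves $z_i$ unchanged for $i\ne l$, so $E\langle p_l^\circ,z_i\rangle=0$. Also, $\bar p=m^{-1/2}\sum p_i$ has the same law as $p$. The errors $p_i-p_i^\circ$ are independent and centered, so by (13), $m^{-1/2}\sum p_i^\circ$ is within $2\kappa\beta$ of $\bar p^\circ$ in mean square. Consequently
$$\frac1m\sum_iE\|z_i\|^2=E\Big\langle m^{-1/2}\sum_ip_i^\circ,z\Big\rangle\le2\kappa\beta^2+E\big[\|\bar p^\circ\|_*\|z\|_{\rm op}\big]\lesssim(\kappa+\sqrt{k_1}\,m^{-1/4})\beta^2\lesssim\kappa\beta^2.$$

Let $\mathcal V=\mathcal V_{m+1}$, whose dimension is at most $mk\le\kappa^{-Cj}$. It contains every $\mathcal V_i$. For a fresh copy $p$, we therefore have $E\|(1-E_1)(1-E_2)p^\circ\|^2\le E\|z_i\|^2$ for each $i$. Together with (13), this gives
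$$E\|(1-E_1)(1-E_2)\tilde u\|^2\lesssim\kappa\beta^2.$$

Now put $\psi^2=m^{-1}\sum_i\|p_i^\circ(\cdot,\xi_2)\|^2$, a function of $P_{\mathcal V}\xi_2$. Define $\psi_0$ in the same way with $p_i$ in place of $p_i^\circ$. By (13), $E(\psi-\psi_0)^2\le\kappa^2\beta^2$. For fixed $\xi_2$, let $a=\|\tilde u(\cdot,\xi_2)\|$. Then $\psi_0^2$ has mean $a^2$ and variance at most $2a^4/m$, so $E(\psi_0-a)^2\le2a^2/m$. The required bound thus holds on average over $p_1,\ldots,p_m$, and hence for some realization. □

PROOF OF LEMMA 4.1. If $\gamma(D)<\theta$, then $J_R(q)^2\le\theta$, the dilation term is at least $-2\theta$, and $p\ge1/2$. The claim follows in this case.

Assume $\gamma(D)\ge\theta$, and put $x_0=E(\xi\mid\xi\in D)$. By the Cauchy–Schwarz inequality, $|x_0|\le\sqrt p/\theta$. Conditional on $D$, every one-dimensional marginal has density at most $1/(2\theta)$. So $D$ contains the ball of radius $\theta$ about $x_0$.

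Let $\mathcal T$ be the polar of $D-x_0$, and let $f(x)=\sup_{t\in\mathcal T}t^T(x-x_0)$. This function is $\theta^{-1}$-Lipschitz and $\Pr(f\le1)\ge\theta$. The Poincaré and Chebyshev inequalities give $Ef\le1+\theta^{-3/2}$, whence $E\sup_{t\in\mathcal T}t^T\xi\lesssim\theta^{-2}$.

Define $f_0=\min\{1,(f-1)_+/\theta^2\}$. A translation by $y$ changes Gaussian measure by at most $|y|$, so
$$\|1_{D^c}-f_0\|^2\le\gamma((1+\theta^2)D)-\gamma(D)+\theta\sqrt p.\tag{14}$$
The gradient $\nabla f_0$ takes values in $\theta^{-2}\mathcal T$, vanishes almost everywhere on $D$, and satisfies $E|\nabla f_0|^2\le\theta^{-6}p$. Sudakov's inequality [9] bounds the logarithm of a covering number at scale $\theta$ by $C(\text{Gaussian width}/\theta)^2$. So $\theta^{-2}\mathcal T$ contains a $\theta$-net $\mathcal N$ with $\log|\mathcal N|\le k=C\theta^{-10}$.

Let $j=\lceil\log_2(1/\theta)\rceil$. Let $\mathcal V$ be spanned by the $\lfloor R\rfloor$ leading eigenvectors of $E\nabla f_0\nabla f_0^T$, and let $P$ be the Hermite truncation of $P_{\mathcal V^\perp}\nabla f_0$ to degree $j$. Then $\|a^TP\|\le\theta^{-6}\sqrt{p/R}$ for $a\in\mathcal N$. By hypercontractivity [9], the $L^k$ norm of a polynomial of degree $j$ is at most $k^{j/2}$ times its $L^2$ norm. Rounding $\nabla f_0$ to the net on $D^c$, we get
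$$\|P\|^2=E\nabla f_0^TP\le\theta\sqrt p\,\|P\|+\sqrt p\,\Big\|\max_{a\in\mathcal N}|a^TP|\Big\|\le\theta\sqrt p\,\|P\|+ek^{j/2}\theta^{-6}p/\sqrt R.$$
For $R=\exp\{C\log^2(1/\theta)\}$ this implies $\|P\|^2\lesssim\theta^2p$.

The smoothing that defines $q$ multiplies Hermite degree $d$ by $2^{-d/2}$. Let $q_0$ be the smoothed version of $f_0$. The Poincaré inequality in $\mathcal V^\perp$, applied to the degrees up to $j+1$, gives
$$\|q_0-E^{\mathcal V}q_0\|^2\le\|P\|^2+2^{-j}p\lesssim\theta p.$$
Combining this with (14) proves the lemma. □

## REFERENCES

[1] BALL, K., CARLEN, E. A. and LIEB, E. H. (1994). Sharp uniform convexity and smoothness inequalities for trace norms. *Invent. Math.* **115** 463–482.

[2] BRASCAMP, H. J. and LIEB, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* **22** 366–389.

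[3] CHEN, R. Y. and TROPP, J. A. (2014). Subadditivity of matrix φ-entropy and concentration of random matrices. *Electron. J. Probab.* **19**.

[4] COURTADE, T. A. and FATHI, M. (2020). Stability of the Bakry–Émery theorem on $\mathbb R^n$. *J. Funct. Anal.* **279**.

[5] DE, A., NADIMPALLI, S., O'DONNELL, R. and SERVEDIO, R. A. (2024). Sparsifying suprema of Gaussian processes. Preprint.

[6] DE, A., NADIMPALLI, S. and SERVEDIO, R. A. (2022). Convex influences. In *Innovations in Theoretical Computer Science*. arXiv:2109.03107.

[7] FALIK, D. and SAMORODNITSKY, A. (2007). Edge-isoperimetric inequalities and influences. *Combin. Probab. Comput.* **16** 693–712.

[8] FRIEDGUT, E. (1998). Boolean functions with low average sensitivity depend on few coordinates. *Combinatorica* **18** 27–35.

[9] LEDOUX, M. (1996). Isoperimetry and Gaussian analysis. *Lecture Notes in Math.* **1648** 165–294. Springer, Berlin.

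[10] LI, B., ZHA, H. and CHIAROMONTE, F. (2005). Contour regression: A general approach to dimension reduction. *Ann. Statist.* **33** 1580–1616.

[11] NADIMPALLI, S. (2026). Optimal sparsification of Gaussian processes. arXiv:2606.19763.

[12] NAZAROV, F. (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. *Lecture Notes in Math.* **1807** 169–187. Springer, Berlin.

[13] PISIER, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*. École Polytechnique.

[14] VEMPALA, S. (2010). Learning convex concepts from Gaussian distributions with PCA. In *Proc. 51st IEEE Symposium on Foundations of Computer Science*.
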